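\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\varepsilon}
\newcommand{\git}{/\!\!/}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lef}{\operatorname{Lef}}

\begin{document}

\title{Frobenius characteristics of torus quotients}
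\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety, with arbitrary singularities, which has an action of $\PGL_n$ and no odd intersection cohomology. We show that the total intersection cohomology of the quotient of $X$ by the diagonal torus is a direct sum of Young permutation modules for the symmetric group, provided that semistable points are stable. More generally, this holds for the quotient of $X\times(\PP^{m-1})^n$ by $\PGL_m$. The result is an ungraded counterpart, for quotient varieties, of Haiman's conjecture on the characters of Hecke algebras. It follows from a product formula that separates the singularities of $X$ from the action of the symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

The characteristic map of Frobenius identifies the representations of the symmetric groups $\mf S_n$ with the Schur positive symmetric functions (cf.\ \cite[I.7]{Mac}). The Young permutation module $\mathrm{ind}_{\mf S_\la}^{\mf S_n}\mathbf 1$ goes to the complete symmetric function $h_\la$. Thus a representation is a direct sum of Young permutation modules exactly when its characteristic is \emph{$h$-positive}, that is, a nonnegative combination of the $h_\la$.

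Wan and Wang \cite{WW} deformed the construction of Frobenius to an isomorphism $\Psi$ from the sum of the centers of the Hecke algebras onto the ring of symmetric functions. The central elements $\Psi^{-1}(m_\la)$ correspond to the monomial characters. Haiman \cite{Ha} conjectured that these characters take positive and unimodal values on the Kazhdan--Lusztig basis. By a theorem of Lusztig (see \cite{AN}), the positivity says that the intersection cohomology of every regular semisimple Lusztig variety is $h$-positive in each degree. For smooth Lusztig varieties this is the Shareshian--Wachs conjecture, proved in ungraded form by Hikita \cite{Hi} and in graded form in \cite{OA}. McNulty has proved Haiman's conjecture for hook shapes \cite{McN1} and verified it for $n\le 10$ \cite{McN2}. Singular varieties present a basic obstacle. Their intersection cohomology is a direct summand of the cohomology of a resolution, and $h$-positivity is not inherited by direct summands.

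In this paper we overcome this obstacle for a large class of quotient varieties. Let $X$ be any projective $\PGL_m$-variety without odd intersection cohomology, and put
\[
Y=\big(X\times(\PP^{m-1})^n\big)\git \PGL_m .
\]
The group $\mf S_n$ acts on $Y$ by permuting the $n$ points. Our main result (Theorem~\ref{thm:main}) is that $IH^*(Y)$ is $h$-positive whenever semistable points are stable. Taking $m=n$, we deduce the same statement for the action of the Weyl group on the quotient of $X$ by the maximal torus (Theorem~\ref{thm:torus}). No condition is placed on the singularities of $X$. In particular the theorem applies to the varieties that give the Kazhdan--Lusztig bases of the Hecke algebra and of the center of the affine Hecke algebra (Corollary~\ref{cor:KL}).

The proof has two steps. The first is a product formula (Theorem~\ref{thm:product}), which writes the character of $IH^*(Y)$ as a sum of products of two factors. One factor depends on $X$ but carries no action of $\mf S_n$. It is only a number, so purity suffices to show that it is nonnegative. The other factor carries the action of $\mf S_n$, but it is the cohomology of a smooth space of configurations of lines and flags. The second step treats these spaces as quiver moduli. Their characters are governed by the series $\sum_n h_n\big(\frac{x}{v-1}\big)t^n$, whose coefficients are, up to powers of $v-1$, the images under $\Psi$ of the full twists. At $v=1$ this series becomes a wall-crossing with function $\sum_n h_nt^n$. A theorem of Burcroff, Lee and Mou \cite{BLM} then gives positivity in the $h_n$.

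Permutation representations on cohomology have been studied for toric varieties \cite{St,GQSX} and for moduli of points on the line \cite{CKL}. Reductions of products by a torus were considered by Goldin and Martin \cite{GM}, and Euler characteristics of torus reductions by Metzler \cite{Me}. Our product formula resembles the displacement rule of Fulton and Sturmfels \cite{FS}, and the torus used in its proof is a version of the bending flows of Kapovich and Millson \cite{KM}. The second step is an equivariant form of Reineke's method \cite{Re1,Re2}, and its positivity comes entirely from \cite{BLM}.

Our original aim was Haiman's conjecture itself, and we have not proved it or any new case of it. Lusztig varieties are not presented as quotients of products, so the product formula does not apply to them. Moreover, our theorems concern the total intersection cohomology and not each degree separately.

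The paper is arranged as follows. Section~\ref{sec:prelim} collects facts on quotients. Section~\ref{sec:product} establishes the product formula, and Section~\ref{sec:quiver} deals with the configuration spaces. The main theorems are proved in Section~\ref{sec:main}.

\section{Quotients and their cohomology}\label{sec:prelim}

\subsection{Notation}
Varieties are complex, except when we count points, and cohomology has rational coefficients. We normalize the intersection complex $IC_X$ to be $\Q$ in degree $0$ on the smooth locus, so it is pure of weight $0$. Let $\Lambda$ be the ring of symmetric functions over $\Q$. For an $\mf S_n$-module $V$ we set
\[
\ch V=\frac1{n!}\sum_{\sigma\in\mf S_n}\tr(\sigma,V)\,p_\sigma ,
\]
where $p_\sigma$ is the power sum attached to the cycle type of $\sigma$. Induction products of modules correspond to products in $\Lambda$. We write $\Lef(\sigma,-)$ for the alternating sum of the traces of $\sigma$ on cohomology.

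\subsection{Moment maps}
Let $H$ be a connected reductive group with maximal compact subgroup $H_c$. A \emph{polarized $H$-variety} is a projective $H$-variety $Z$, possibly reducible, with an ample linearized $\Q$-line bundle. We call $Z$ \emph{generic} if each of its semistable points is stable; stable points are required to have finite stabilizers. An equivariant projective embedding and an $H_c$-invariant Hermitian form give a semialgebraic equivariant moment map $\Phi:Z\to\mathrm{Lie}(H_c)^*$. On a product we use the sum of the moment maps. The following facts are standard \cite{K1,MFK}.

\begin{enumerate}
\item[(M1)] Let $S\subset H_c$ be a torus with Lie algebra $\mf s$. Then $z\mapsto\Phi(z)|_{\mf s}$ is locally constant on the fixed locus $Z^S$, and its values are rational.
\item[(M2)] $Z$ is generic if and only if $H_c$ has finite stabilizers on $\Phi^{-1}(0)$. In that case $Z^{ss}\cong H\times_{H_c}\Phi^{-1}(0)$, and so $Z\git H=\Phi^{-1}(0)/H_c$.
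\item[(M3)] If $Z$ is generic and the polarization of $Z'$ is small enough, then $Z\times Z'$ is generic, with semistable locus $Z^{ss}\times Z'$.
\end{enumerate}
If $Z$ is generic and irreducible, then $IH^*(Z\git H)=H^*_H(Z^{ss},IC_Z)$; see \cite{K2}.

\subsection{Euler integrals}
Let a compact group $K$ act semialgebraically on a compact semialgebraic set $Z$, and let $\mc F$ be an equivariant constructible complex on $Z$. Consider the constructible function on $Z/K$ given by
\[
e_{\mc F}(z)=\sum_i(-1)^i\dim(\mc H^i\mc F)_z^{K_z}.
\]
We denote its integral against the Euler characteristic by $\chi(Z/K,\mc F)$. When all stabilizers are finite, this is the Euler characteristic of $H^*_K(Z,\mc F)$.

We will use two familiar properties of constructible complexes on compact semialgebraic sets.
\begin{enumerate}
\item[(E1)] The Lefschetz number of an automorphism of finite order is the Euler integral, over its fixed locus, of its alternating traces on the stalks.
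\item[(E2)] If a compact torus acts without fixed points, then every equivariant complex has Euler characteristic $0$.
\end{enumerate}

\subsection{A parity lemma}
The next lemma is a form of Kirwan surjectivity (cf.\ \cite{K2}). Weights are taken in the sense of mixed Hodge modules.

\begin{lemma}\label{lem:parity}
Let $Z$ be a generic polarized $H$-variety. Let $\mc F$ be a direct sum of shifted $H$-equivariant pure Hodge modules, pure of weight $0$. If $H^{\rm odd}(Z,\mc F)=0$, then $H_H^{\rm odd}(Z^{ss},\mc F)=0$.
\end{lemma}

\begin{proof}
The spectral sequence with $E_2=H^*(BH)\otimes H^*(Z,\mc F)$ shows that $H^{\rm odd}_H(Z,\mc F)=0$. Let $i$ be the inclusion of the unstable locus, and consider the exact sequence
\[
H^k_H(Z,\mc F)\longrightarrow H^k_H(Z^{ss},\mc F)\longrightarrow H^{k+1}_H(Z\setminus Z^{ss},i^!\mc F).
\]
The last term has weights at least $k+1$. The middle term is the cohomology of a complex on the projective variety $Z\git H$, whose stalks are the invariants of finite groups in the stalks of $\mc F$. It therefore has weights at most $k$. Hence the second map is zero and the first is surjective.
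\end{proof}

\section{The product formula}\label{sec:product}

\subsection{The setting}\label{subsec:setting}
Let $m\ge2$, $G=\PGL_m$ and $K=\mathrm{PU}_m$. Let $T\subset K$ be the diagonal torus, with Lie algebra $\mf t$ and dimension $r=m-1$. We identify $\mathrm{Lie}(K)^*$ with the space of traceless Hermitian matrices. Let $\mf t_+$ be the set of diagonal ones with weakly decreasing entries. An element $\mu\in\mf t_+$ is \emph{regular} if its entries are distinct, that is, if $K_\mu=T$.

Write $\pr_\ell$ for the orthogonal projection onto a line $\ell$. We polarize $\PP^{m-1}$ by $\mc O(1)$, with moment map $\ell\mapsto\pr_\ell-\frac1m$. For a strictly decreasing vector $\alpha\in\Q^m$ and a complete flag $F$ in $\C^m$, put
\[
\alpha(F)=\sum_{j=1}^m\alpha_j\pr_{F_j\cap F_{j-1}^\perp}.
\]
We denote by $\Fl_\alpha$ the flag variety, polarized so that its moment map is the traceless part of $\alpha(F)$.

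Throughout this section $X$ is an irreducible polarized $G$-variety such that $X\times(\PP^{m-1})^n$ is generic, and $Y$ is the quotient of this product. For small strictly decreasing vectors $\ee,\ee'\in\Q^m$ with sum zero, set
\[
A=X\times\Fl_{\ee'},\qquad B=(\PP^{m-1})^n\times\Fl_{\ee},\qquad \mc F=IC_A .
\]
The group $\mf S_n$ acts on $B$ by permuting the lines. By (M3) the product $A\times B$ is generic. Let $Z_0\subset A\times B$ be the zero level of its moment map; we also write $\mc F$ for the pullback of $\mc F$ to $Z_0$. The Leray--Hirsch theorem gives an isomorphism of $\mf S_n$-modules
\begin{equation}\label{eq:LH}
H^*_K(Z_0,\mc F)\cong IH^*(Y)\otimes H^*(\Fl_{\ee'}\times\Fl_\ee),
\end{equation}
in which the last factor is trivial of dimension $(m!)^2$.

\subsection{General position}
The two flags make all stabilizers abelian, and they let us put the moment maps of $A$ and $B$ in general position. We will use the following observation:
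\begin{equation}\label{eq:diag}
\text{\parbox{0.82\textwidth}{if $\mu\in\mf t_+$, then a subgroup of $K_\mu$ that fixes a complete flag is $K_\mu$-conjugate to a subgroup of $T$.}}
\end{equation}
Indeed, the unitary matrices lifting its elements commute with each other and with $\mu$, so they can be diagonalized together with $\mu$.

\begin{lemma}\label{lem:position}
There are arbitrarily small $\ee,\ee'$ with the following property. If $\mu\in\mf t_+$, $a\in A$ and $b\in B$ satisfy $\Phi(a)=\mu=-\Phi(b)$, then
\[
\dim K_a+\dim K_b\le r .
\]
Equality holds for only finitely many $\mu$, and these are all regular and rational.
\end{lemma}

\begin{proof}
We may replace $a$ and $b$ by $K_\mu$-translates, independently of each other. By \eqref{eq:diag} we can thus assume that $K_a$ and $K_b$ lie in $T$. Let $S$ and $S'$ be their identity components. The pair $(a,b)$ still lies in $Z_0$, so $K_a\cap K_b$ is finite by (M2). This proves the inequality, and shows that equality means $\mf s\oplus\mf s'=\mf t$.

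Each connected component of $A^S$ or $B^{S'}$ contains a $T$-fixed point. So (M1) gives
\begin{equation}\label{eq:mu}
\mu|_{\mf s}=(p+u\ee')|_{\mf s},\qquad -\mu|_{\mf s'}=(p'+u'\ee)|_{\mf s'},
\end{equation}
where $u,u'\in\mf S_m$, and $p$ and $p'$ are the moments of $T$-fixed points of $X$ and of $(\PP^{m-1})^n$. The data $(S,S',p,p',u,u')$ range over a finite set that does not depend on $\ee$ and $\ee'$.

Fix such data with $\mf s\oplus\mf s'=\mf t$. Then \eqref{eq:mu} has a unique solution $\mu\in\mf t^*$. It is a surjective affine function of $(\ee,\ee')$ with rational coefficients. Hence $\mu$ has distinct entries when $(\ee,\ee')$ lies outside finitely many affine hyperplanes. We choose $(\ee,\ee')$ outside all of them.
\end{proof}

From now on $\ee$ and $\ee'$ are chosen as in the lemma. For a regular $\mu\in\mf t_+$ and subtori $S,S'\subset T$, put
\[
A_{\mu,S}=\{a\in A^S\mid\Phi(a)=\mu\},\qquad B_{\mu,S'}=\{b\in B^{S'}\mid\Phi(b)=-\mu\}.
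\]
Let $\mc I$ be the set of triples $(\mu,S,S')$ such that $\mf s\oplus\mf s'=\mf t$ and both of these sets are nonempty. The inequality in Lemma~\ref{lem:position} shows that
\begin{equation}\label{eq:stab}
K_a^0=S,\quad K_b^0=S'\qquad\text{for }(\mu,S,S')\in\mc I,\ a\in A_{\mu,S},\ b\in B_{\mu,S'} .
\end{equation}
Consequently $\mc I$ is finite, and the sets $A_{\mu,S}\times B_{\mu,S'}$ partition the set of pairs $(a,b)$ for which equality holds in the lemma.

\subsection{The formula}

\begin{theorem}\label{thm:product}
For every $\sigma\in\mf S_n$ we have
\[
(m!)^2\sum_i(-1)^i\tr\big(\sigma,IH^i(Y)\big)
=\sum_{(\mu,S,S')\in\mc I}\chi(A_{\mu,S}/T,\mc F)\cdot\Lef(\sigma,B_{\mu,S'}/T).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:LH}, the left side is the Lefschetz number of $\sigma$ on $H^*_K(Z_0,\mc F)$. We prove that this number equals the right side for every equivariant constructible complex $\mc F$ on $A$. Both quantities are additive, so we may assume that $\mc F$ is a sheaf. Then $H^*_K(Z_0,\mc F)=H^*(Z_0/K,\overline{\mc F})$, where $\overline{\mc F}$ has stalk $\mc F_a^{K_a\cap K_b}$ at the class of $(a,b)$.

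Consider the proper map
\[
\rho:Z_0/K\longrightarrow A/K\times B/K .
\]
It commutes with $\sigma$, which acts trivially on $A/K$. We apply (E1) to $R\rho_*\overline{\mc F}$. Thus we must integrate, over $A/K\times(B/K)^\sigma$, the Lefschetz numbers of $\sigma$ on the fibers of $\rho$.

A nonempty fiber has the form
\[
E=(K_\mu a\times K_\mu b)/K_\mu,\qquad\text{where }\Phi(a)=\mu=-\Phi(b),\quad\mu\in\mf t_+ .
\]
Suppose that $\sigma$ preserves the orbit $Kb$, say $\sigma b=kb$. Since $\sigma$ changes neither the moment nor the flag of $b$, the element $k$ lies in $K_\mu$ and fixes this flag. By \eqref{eq:diag}, after replacing $b$ by a $K_\mu$-translate we may assume that $k\in T$ and $K_b\subset T$.

Now $T$ acts on $K_\mu b=K_\mu/K_b$ by right translations, and $\sigma$ acts as the translation by $k$. This action commutes with $K_\mu$, so it descends to $E$. The sheaf $\overline{\mc F}|_E$ is equivariant for it, because $\mc F$ comes from the first factor. As $T$ is connected, $\sigma$ acts trivially on $H^*(E,\overline{\mc F})$. The required Lefschetz number is therefore the Euler characteristic of $\overline{\mc F}|_E$.

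The stabilizer in $T$ of the class of $(a,hb)$, for $h\in K_\mu$, is $K_b\cdot(h^{-1}K_ah\cap T)$. If $\dim K_a+\dim K_b<r$, then $T$ has no fixed point on $E$, and the Euler characteristic vanishes by (E2). Otherwise $\mu$ is regular by Lemma~\ref{lem:position}, and $K_\mu=T=K_a^0K_b^0$. Then $E$ is a point, and $K_a=K_a^0\,(K_a\cap K_b)$. The connected group $K_a^0$ acts trivially on $\mc F_a$, so the Euler characteristic is
\[
\dim\mc F_a^{K_a\cap K_b}=\dim\mc F_a^{K_a}=e_{\mc F}(a).
\]

Thus the integrand is supported on the disjoint union of the sets $(A_{\mu,S}/T)\times(B_{\mu,S'}/T)^\sigma$, and there it equals $e_{\mc F}(a)$. Its integral is
\[
\sum_{(\mu,S,S')\in\mc I}\chi(A_{\mu,S}/T,\mc F)\cdot\chi\big((B_{\mu,S'}/T)^\sigma\big).
\]
A second application of (E1) completes the proof.
\end{proof}

\subsection{Positivity of the first factor}

\begin{proposition}\label{prop:weights}
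Assume that $IH^{\rm odd}(X)=0$. Then $\chi(A_{\mu,S}/T,\mc F)\ge0$ for all $(\mu,S,S')\in\mc I$.
\end{proposition}

\begin{proof}
Let $S_\C$ be the complexification of $S$, let $L$ be its centralizer in $G$, and put $L_c=L\cap K$. Choose a cocharacter $\gamma$ of $S_\C$ whose fixed locus in $A$ is $A^S$. Let $A^+$ be the disjoint union of the attracting sets of the components of $A^S$, with its natural maps $g:A^+\to A$ and $\pi:A^+\to A^S$. Put $\mc G=\pi_!g^*\mc F$.

By Braden's theorem \cite[Theorem 8]{Br}, applied in an ambient projective space, hyperbolic localization preserves purity. So $\mc G$ is pure of weight $0$, and it is the direct sum of its shifted perverse cohomology sheaves. These are $L$-equivariant. They are also $L/S_\C$-equivariant, since $S_\C$ is connected and acts trivially on $A^S$. From now on we give $\mc G$ the equivariant structure of this direct sum.

The attracting sets are the strata of a filtration of $A$ by closed subsets. The compactly supported cohomology of $\mc F$ on one of them is the cohomology of $\mc G$ on a component of $A^S$, which is pure. Hence all connecting maps vanish, and $H^*(A^S,\mc G)\cong IH^*(A)$. In particular $H^{\rm odd}(A^S,\mc G)=0$.

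Let $a\in A_{\mu,S}$. The stalk of $\mc G$ at $a$ is $H_c^*(\pi^{-1}(a),\mc F)$. The circle $\gamma(S^1)$ commutes with $K_a$ and has no fixed point on $\pi^{-1}(a)\setminus\{a\}$. By the Gysin sequence, this set contributes zero to the stalk as a virtual representation of $K_a$. Therefore $e_{\mc G}(a)=e_{\mc F}(a)$, and
\[
\chi(A_{\mu,S}/T,\mc F)=\chi(A_{\mu,S}/T,\mc G).
\]

Let $A'$ be the union of the components of $A^S$ on which $\Phi|_{\mf s}=\mu|_{\mf s}$. Let $O\cong L_c/T$ be the coadjoint orbit of $-\mu$ under $L_c$. Since $\mu$ is rational, $Z=A'\times O$ is a polarized $L/S_\C$-variety. The zero level of its moment map is $L_c\times_TA_{\mu,S}$. The stabilizers on this level are the groups $K_a/S$ and their conjugates, which are finite by \eqref{eq:stab}. So $Z$ is generic, and $\chi(A_{\mu,S}/T,\mc G)$ is the Euler characteristic of $H^*_{L/S_\C}(Z^{ss},\mc G\boxtimes\Q)$. By Lemma~\ref{lem:parity} this cohomology lies in even degrees.
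\end{proof}

\section{Configurations of lines and flags}\label{sec:quiver}

\subsection{Quivers with a permuted vertex}
Let $Q$ be a quiver without oriented cycles, with vertex set $Q_0$ and a distinguished vertex $o$. For $d\in\N^{Q_0}$ with $d_o=k$, put
\[
\Rep_d=\bigoplus_{u\to w}\mathrm{Hom}(\C^{d_u},\C^{d_w}),\qquad
G_d=(\C^*)^k\times\prod_{u\ne o}\GL_{d_u}.
\]
These are the representation space and the group of the quiver in which $o$ is replaced by $k$ copies of dimension one. Accordingly, a subrepresentation is required to be a coordinate subspace at $o$. The group $\mf S_k$ permutes the copies.

Let $\theta$ be a real linear form on $\Z^{Q_0}$. A representation $V$ is \emph{$\theta$-semistable} if $\theta(V)=0$ and $\theta(U)\le0$ for all subrepresentations $U$. It is \emph{$\theta$-stable} if moreover $\theta(U)<0$ for $0\ne U\ne V$. If every $\theta$-semistable point of $\Rep_d$ is stable, then the moduli space $M_d^\theta=\Rep_d^{ss}/G_d$ is smooth and projective \cite{Ki}.

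\begin{proposition}\label{prop:quiver}
Suppose that $d$ is primitive, that $\theta(d)=0$, and that every $\theta$-semistable point of $\Rep_d$ is stable. Then $H^{\rm odd}(M_d^\theta)=0$ and $\ch H^*(M_d^\theta)$ is $h$-positive.
\end{proposition}

The proof is completed in \S\ref{subsec:v1}.

\subsection{Positivity of wall functions}
We state the result of Burcroff, Lee and Mou in the group-theoretic language of \cite[\S1.2]{GHKK}. Let $\{\cdot,\cdot\}$ be a skew-symmetric integral form on $\Z^{Q_0}$, and let $R$ be a commutative $\Q$-algebra. Consider the pronilpotent Lie algebra
\[
\mf g=\prod_{0\ne d\in\N^{Q_0}}R\,z_d,\qquad[z_d,z_e]=\{d,e\}\,z_{d+e}.
\]
Given $\theta$, each $g\in\exp\mf g$ has a unique factorization $g=g_+g_0g_-$ such that $\log g_+$, $\log g_0$ and $\log g_-$ are supported on $\theta>0$, $\theta=0$ and $\theta<0$ respectively. Write $\log g_0=\sum_ec_ez_e$. For a primitive $d$ with $\theta(d)=0$, the \emph{wall function} of $g$ is
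\[
f_d^\theta(t)=\exp\Big(\sum_{j\ge1}j\,c_{jd}\,t^j\Big).
\]
For $\theta=\{\cdot,d\}$ it is called the \emph{incoming function} of $g$ in direction $d$. An element $g$ is determined by its incoming functions, and these may be prescribed freely \cite[Proposition~1.20]{GHKK}. We call $\theta$ \emph{general in $d^\perp$} if the only integral vectors on which it vanishes are the multiples of $d$.

\begin{theorem}\cite[\S1.2]{BLM}\label{thm:BLM}
Suppose that the incoming function of $g$ is a polynomial $1+\sum_{j\ge1}p_{u,j}t^j$ in the direction of each vertex $u$, and is $1$ in all other directions. Let $\theta$ be general in $d^\perp$. Then the coefficients of $f_d^\theta$ are polynomials in the $p_{u,j}$ with nonnegative integer coefficients.
\end{theorem}

In \cite{BLM} this is stated for the generalized cluster scattering diagram with the given initial walls; the rank hypothesis there is met by adding frozen vertices. By \cite[Theorems 1.17 and 1.21]{GHKK}, $g$ is the path-ordered product of that diagram from the positive to the negative chamber, and $f_d^\theta$ is the product of the functions on the walls through $\theta$. Our form $\{\cdot,\cdot\}$ is the negative of the one in \cite{GHKK}.

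\subsection{Twisted point counts}
Define
\[
\langle d,e\rangle=\sum_{u\ne o}d_ue_u-\sum_{u\to w}d_ue_w,\qquad
\{d,e\}=\langle d,e\rangle-\langle e,d\rangle .
\]
We work with formal series in symbols $y^d$, for $d\in\N^{Q_0}$, with coefficients in $\Lambda\otimes\Q(v)$ and with the product $y^dy^e=v^{-\langle e,d\rangle}y^{d+e}$.

For the moment let $v$ be a prime power, and let $\mathrm{Fr}$ be the Frobenius map over $\mathbb F_v$. For a locally closed subset $W\subset\Rep_d$ stable under $G_d$, $\mf S_k$ and $\mathrm{Fr}$, put
\[
[W]=\frac1{k!}\sum_{\sigma\in\mf S_k}\frac{|W^{\sigma\mathrm{Fr}}|}{|G_d^{\sigma\mathrm{Fr}}|}\,p_\sigma .
\]
Let $\mathsf A=\sum_d[\Rep_d]\,y^d$. If $\sigma$ has cycle type $\la$, then the twisted form of the torus at $o$ has $\prod_i(v^{\la_i}-1)$ points. It follows that $\mathsf A$ is the product of the following vertex series, ordered so that the target of each arrow stands to the left of its source:
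\begin{align}
\mathsf A_u&=\sum_{j\ge0}\frac{y^{ju}}{|\GL_j(\mathbb F_v)|}
=\exp\sum_{j\ge1}\frac{(-1)^{j-1}(y^u)^j}{j(v^j-1)}\qquad(u\ne o),\label{eq:Au}\\
\mathsf A_o&=\sum_{j\ge0}h_j\Big(\frac{x}{v-1}\Big)y^{jo}
=\exp\sum_{j\ge1}\frac{p_j\,(y^o)^j}{j(v^j-1)}.\label{eq:Ao}
\end{align}
Here we use the $\la$-ring notation of \cite{WW}, in which $p_j\big(\frac x{v-1}\big)=p_j/(v^j-1)$.

Let $\Rep_d^0$ be the $\theta$-semistable locus. Let $\Rep_d^+$ be the locus where $\theta>0$ on all nonzero quotients, and $\Rep_d^-$ the locus where $\theta<0$ on all nonzero subrepresentations. Put $\mathsf A_*=\sum_d[\Rep_d^*]\,y^d$ for $*\in\{+,0,-\}$.

\begin{lemma}\label{lem:HN}
We have $\mathsf A=\mathsf A_+\mathsf A_0\mathsf A_-$.
\end{lemma}

\begin{proof}
Grouping the Harder--Narasimhan factors by the sign of $\theta$, we see that each representation $V$ has a unique filtration $U\subset U'\subset V$ with $U$, $U'/U$ and $V/U'$ of types $+$, $0$ and $-$. This stratifies $\Rep_d$. A stratum is given by three dimension vectors $d^+,d^0,d^-$ and a decomposition $I^+\sqcup I^0\sqcup I^-$ of the set of copies of $o$. It is isomorphic to
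\[
G_d\times_P\big(\Rep^+_{d^+}\times\Rep^0_{d^0}\times\Rep^-_{d^-}\times\mathbb A\big),
\]
where $P$ is the parabolic subgroup preserving a fixed filtration, and $\mathbb A$ is the affine space of off-diagonal blocks.

The stratum has $\sigma\mathrm{Fr}$-fixed points only if $\sigma$ preserves $I^+$, $I^0$ and $I^-$. In that case its contribution is the product of the three corresponding ratios with
\[
v^{\dim\mathbb A-\dim R_u(P)}=v^{-\langle d^0,d^+\rangle-\langle d^-,d^+\rangle-\langle d^-,d^0\rangle}.
\]
This is the coefficient of $y^d$ in $y^{d^+}y^{d^0}y^{d^-}$. Summing over $\sigma$ and over the decompositions gives the product in $\Lambda$.
\end{proof}

The constant terms aside, $\mathsf A_+$, $\mathsf A_0$ and $\mathsf A_-$ are supported on $\theta>0$, $\theta=0$ and $\theta<0$. A factorization with these supports is unique and is computed recursively. So its coefficients are rational functions of $v$, and we may regard $v$ as an indeterminate again.

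\subsection{Specialization at $v=1$}\label{subsec:v1}
Let $\mc O$ be the local ring of $\Q[v]$ at $v=1$, and put $z_d=y^d/(v-1)$. Then
\[
[z_d,z_e]=\frac{v^{-\langle e,d\rangle}-v^{-\langle d,e\rangle}}{v-1}\,z_{d+e}.
\]
Hence $\mf g_v=\prod_{d\ne0}(\Lambda\otimes\mc O)z_d$ is a Lie algebra. Its reduction at $v=1$ is the Lie algebra $\mf g$ above, with $R=\Lambda$. By \eqref{eq:Au} and \eqref{eq:Ao} we have $\mathsf A\in\exp\mf g_v$. By uniqueness, the factorization in Lemma~\ref{lem:HN} is the one computed inside $\exp\mf g_v$. Thus, if $g\in\exp\mf g$ is the reduction of $\mathsf A$, then $g_0$ is the reduction of $\mathsf A_0$.

\begin{lemma}\label{lem:incoming}
The incoming function of $g$ is $\sum_{j\ge0}h_jt^j$ in direction $o$, is $1+t$ in the direction of any other vertex, and is $1$ in all remaining directions.
\end{lemma}

\begin{proof}
Let $d$ be primitive and $\theta=\{\cdot,d\}$. The function $f_d^\theta$ depends only on the full subquiver on the support of $d$, so we may assume that this is all of $Q$.

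Suppose that $Q$ has an arrow. Then it has a sink $w$ that is the target of an arrow, and $\theta(w)=\sum_{u\to w}d_u>0$. Any representation that is nonzero at $w$ has a subrepresentation of dimension vector $w$, and so is not semistable. Therefore $\mathsf A_0$ does not involve $w$, and $f_d^\theta=1$.

Suppose that $Q$ has no arrows. Then $\theta=0$ and $\mathsf A_0=\mathsf A$, and the vertex series commute. By \eqref{eq:Au} and \eqref{eq:Ao},
\[
\log g_0=\sum_{j\ge1}\frac{p_j}{j^2}z_{jo}+\sum_{u\ne o}\sum_{j\ge1}\frac{(-1)^{j-1}}{j^2}z_{ju},
\]
where the first sum is omitted if $o$ is not in the support. This gives the stated functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quiver}]
A small change of $\theta$ inside $d^\perp$ does not alter the semistable locus, because semistable points are stable. So we may take $\theta$ general in $d^\perp$. As $d$ is primitive, the coefficient of $z_d$ in $\log\mathsf A_0$ is then $(v-1)[\Rep_d^0]$. The connected group $G_d/\C^*$ acts freely on $\Rep_d^0$. By Lang's theorem this coefficient equals
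\[
\frac1{k!}\sum_{\sigma\in\mf S_k}\big|(M_d^\theta)^{\sigma\mathrm{Fr}}\big|\,p_\sigma .
\]

In particular the number of points of $M_d^\theta$ is a rational function of $v$ with integer values at prime powers, hence a polynomial. Since $M_d^\theta$ is smooth and projective, the Weil conjectures show that its odd cohomology vanishes and that all eigenvalues of $\mathrm{Fr}$ on $H^{2i}$ equal $v^i$. In large characteristic this cohomology agrees, as an $\mf S_k$-module, with that of the complex variety. The coefficient is therefore $\sum_iv^i\ch H^{2i}(M_d^\theta)$, and
\[
f_d^\theta(t)=1+\ch H^*(M_d^\theta)\,t+\cdots .
\]

The coefficient of $t$ has degree $k$, so it is unchanged if we set $h_j=0$ for all $j>k$. After this specialization, Lemma~\ref{lem:incoming} shows that Theorem~\ref{thm:BLM} applies, with $p_{o,j}=h_j$. Hence $\ch H^*(M_d^\theta)$ is a polynomial in the $h_j$ with nonnegative coefficients.
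\end{proof}

\subsection{Positivity of the second factor}
For $l\ge1$, $k\ge0$ and strictly decreasing $\alpha,\beta\in\Q^l$, put
\[
N(k;\alpha,\beta)=\big((\PP^{l-1})^k\times\Fl_\alpha\times\Fl_\beta\big)\git\PGL_l .
\]
We call this space generic if the product is. It is then the set of tuples $(\ell_1,\dots,\ell_k,F,F')$ such that $\sum_i\pr_{\ell_i}+\alpha(F)+\beta(F')$ is a scalar, taken modulo the unitary group.

\begin{lemma}\label{lem:config}
If $N(k;\alpha,\beta)$ is generic, then its odd cohomology vanishes and its total cohomology is $h$-positive.
\end{lemma}

\begin{proof}
Take the star-shaped quiver with a central vertex of dimension $l$, two legs with dimensions $1,2,\dots,l-1$, and the vertex $o$ with $d_o=k$. All arrows point towards the center. This dimension vector has an entry $1$, so it is primitive. Give $o$ the weight $1$. Give the vertices of dimension $j$ on the two legs the weights $\alpha_j-\alpha_{j+1}$ and $\beta_j-\beta_{j+1}$. The weight of the center is determined by $\theta(d)=0$.

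All weights away from the center are positive. Hence in a semistable representation the maps along the legs are injective and the $k$ vectors at the center are nonzero. Such a representation amounts to $k$ lines and two flags in $\C^l$. For these, $\theta$-stability and $\theta$-semistability are Mumford's numerical criteria \cite[Chapter~4]{MFK}. Thus $N(k;\alpha,\beta)=M_d^\theta$, and Proposition~\ref{prop:quiver} applies.
\end{proof}

\begin{proposition}\label{prop:B}
For $(\mu,S,S')\in\mc I$, the space $B_{\mu,S'}/T$ has no odd cohomology, and $\ch H^*(B_{\mu,S'}/T)$ is $h$-positive.
\end{proposition}

\begin{proof}
Let $b\in B_{\mu,S'}$. The diagonal matrices that preserve the lines and the flag of $b$ form a unital algebra. So they are the matrices that act by a scalar on each summand of a decomposition $\C^m=\bigoplus_cV_c$ into coordinate subspaces. Since $K_b\subset K_\mu=T$, it follows that $K_b$ is connected. By \eqref{eq:stab} we have $K_b=S'$, so the decomposition does not depend on $b$.

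A point $(\ell_1,\dots,\ell_n,F)$ of $B$ is fixed by $S'$ exactly when each of the lines $\ell_i$ and $F_j\cap F_{j-1}^\perp$ lies in some $V_c$. Let $I_c$ and $J_c$ be the sets of indices $i$ and $j$ that belong to $V_c$, and let $F^c$ be the induced flag in $V_c$. Let $\ee^c$ be the subsequence of $\ee$ indexed by $J_c$, and let $\mu^c=\mu|_{V_c}$. The condition $\Phi=-\mu$ says that
\begin{equation}\label{eq:block}
\sum_{i\in I_c}\pr_{\ell_i}+\ee^c(F^c)+\mu^c=\frac nm\qquad\text{on }V_c,\text{ for every }c.
\end{equation}
Taking traces, we see that $J_c$ determines the number $k_c=|I_c|$. For this value of $k_c$, equation \eqref{eq:block} holds as soon as its left side is a scalar. Since $\mu^c$ has distinct eigenvalues, the solutions modulo the diagonal unitary matrices form the space $N(k_c;\ee^c,\mu^c)$. Hence
\[
B_{\mu,S'}/T\cong\coprod_{(J_c)}\ \mf S_n\times_{\prod_c\mf S_{k_c}}\prod_cN(k_c;\ee^c,\mu^c),
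\]
where the union runs over the families $(J_c)$ that occur. Every factor here is generic, because $K_b=S'$ for all $b\in B_{\mu,S'}$. The claim now follows from Lemma~\ref{lem:config}, as products of $h$-positive functions are $h$-positive.
\end{proof}

\section{The main theorems}\label{sec:main}

\subsection{Points in projective space}

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible polarized $\PGL_m$-variety with $IH^{\rm odd}(X)=0$. Assume that every semistable point of $X\times(\PP^{m-1})^n$ is stable, and let $Y$ be the quotient. Then $IH^{\rm odd}(Y)=0$, and the $\mf S_n$-module $IH^*(Y)$ is a direct sum of Young permutation modules.
\end{theorem}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$. The odd intersection cohomology vanishes by Lemma~\ref{lem:parity}. In view of Proposition~\ref{prop:B}, Theorem~\ref{thm:product} now reads
\[
\ch IH^*(Y)=\frac1{(m!)^2}\sum_{(\mu,S,S')\in\mc I}\chi(A_{\mu,S}/T,\mc F)\cdot\ch H^*(B_{\mu,S'}/T).
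\]
By Propositions~\ref{prop:weights} and~\ref{prop:B}, the right side is a nonnegative combination of the $h_\la$. Its coefficients are integers, since the $h_\la$ form a $\Z$-basis of the lattice of virtual characters.
\end{proof}

\subsection{Torus quotients}
Let $T_\C$ be the diagonal torus of $\PGL_n$. If $X$ is a polarized $\PGL_n$-variety, then the Weyl group $\mf S_n$ acts on $X\git T_\C$.

\begin{theorem}\label{thm:torus}
Let $X$ be an irreducible polarized $\PGL_n$-variety with $IH^{\rm odd}(X)=0$. Assume that every $T_\C$-semistable point of $X$ is $T_\C$-stable. Then the $\mf S_n$-module $IH^*(X\git T_\C)$ is a direct sum of Young permutation modules.
\end{theorem}

\begin{proof}
We take $m=n$, multiply the polarization of $X$ by a small rational number $\delta>0$, and determine the semistable locus of $X\times(\PP^{n-1})^n$. We normalize Mumford weights to be nonnegative at semistable points. On cocharacters of $T_\C$, the weights of all points of both factors are linear on the cones of one complete rational fan. So it suffices to test the conjugates of finitely many cocharacters. On these, for small $\delta$, a nonzero weight from $(\PP^{n-1})^n$ outweighs the contribution of $X$.

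A cocharacter $\gamma$ determines a partial flag $(U_j)$. The weight of $(\ell_1,\dots,\ell_n)$ with respect to $\gamma$ is a positive combination of the numbers
\[
\dim U_j-\#\{i\mid\ell_i\subset U_j\}.
\]
Hence the lines of a semistable point are independent. Move them to the coordinate lines, and let $x$ be the component in $X$. The weight of the lines is now nonnegative. It vanishes exactly when all $U_j$ are coordinate subspaces. In that case $\gamma$ is conjugate, within its parabolic subgroup, to a cocharacter of $T_\C$, and this conjugation does not change Mumford weights. So our point is stable if $x$ is $T_\C$-stable, and unstable if $x$ is $T_\C$-unstable.

It follows that the product is generic, with semistable locus $\PGL_n\times_{T_\C}X^{ss}$, where $X^{ss}$ is the $T_\C$-semistable locus. Its quotient is $X\git T_\C$, and permuting the lines gives the action of the Weyl group. Now apply Theorem~\ref{thm:main}.
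\end{proof}

\begin{remark}
An action of the normalizer of $T_\C$ would not be enough. For any projective $\mf S_n$-variety $Z$, the normalizer acts on $Z\times\PP^{n-1}$, and the torus quotient is $Z$. Also, the analogue of the unimodality in Haiman's conjecture fails for our quotients. The graded characteristic of the quintic del Pezzo surface $(\PP^1)^5\git\PGL_2$ is $h_5+v\,h_4h_1+v^2h_5$.
\end{remark}

\subsection{Varieties attached to Hecke algebras}
For $w\in\mf S_n$, let $X_w\subset\Fl_\alpha\times\Fl_\beta$ be the closure of the set of pairs of flags in relative position $w$. For a partition $\la$ with at most $n$ parts, let $\overline{\mathrm{Gr}}_\la$ be the corresponding Schubert variety in the affine Grassmannian of $\GL_n$, polarized by the determinant line bundle. The intersection complexes of the $X_w$ give the Kazhdan--Lusztig basis of the Hecke algebra \cite{KL}. Those of the $\overline{\mathrm{Gr}}_\la$ give Kazhdan--Lusztig basis elements of the spherical Hecke algebra, which is isomorphic to the center of the affine Hecke algebra \cite{Lu}.

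\begin{corollary}\label{cor:KL}
The $\mf S_n$-module $IH^*(X\git T_\C)$ is a direct sum of Young permutation modules in each of the following cases:
\begin{enumerate}
\item $X=X_w$ for any $w\in\mf S_n$, where $\alpha$ and $\beta$ have sum zero and $\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j\ne0$ whenever $0<|I|=|J|<n$;
\item $X=\overline{\mathrm{Gr}}_\la$, where $|\la|$ is coprime to $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
These varieties have no odd intersection cohomology \cite{KL,Lu}. A point whose stabilizer in $T$ has positive dimension is a pair of flags, or a lattice, that splits along a decomposition $\C^n=V\oplus V'$ into nonzero coordinate subspaces. Let $k=\dim V$. In case (1), the trace of its moment on $V$ is one of the sums in the statement. In case (2), this trace lies in $\Z\pm k|\la|/n$. It is nonzero in both cases. By (M2) the variety is generic for $T_\C$, and Theorem~\ref{thm:torus} applies.
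\end{proof}

\end{document}
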